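\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Problem}{Problem}

\newcommand{\Eu}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathsf{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Bounds for lattice points in convex bodies and a conjecture of Ehrhart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wills (1973) conjectured that the number of integer points in a convex body is at most the sum of its intrinsic volumes. This is false in high dimensions. A weaker conjecture of Ehrhart (1977) keeps the two leading terms, the volume and half the surface area, and takes the other terms from the circumscribed box. We prove Ehrhart's conjecture in every dimension and show that lattice boxes are the only extremal bodies. It follows from an Oler-type inequality which also sharpens Davenport's classical bound. The proof cuts the body along empty slabs, as Bezdek and L\'angi did for totally separable packings in the plane. The same method gives a bound by intrinsic volumes alone, valid in every dimension, whose three leading terms are the ones conjectured by Wills. Finally, we extend the latter bound to arbitrary lattices.
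\end{abstract}

\section{Introduction}

This paper carries an idea from the theory of totally separable packings over to the counting of lattice points. A packing is totally separable if any two of its members lie on opposite sides of a hyperplane that misses the interiors of all members. Bezdek and L\'angi \cite{BL} found a counterpart of Oler's inequality \cite{Oler} for such packings in the plane. For $N$ disks of diameter one with centers in a convex domain $K$, it reads
\begin{equation}\label{eq:plane}
N\le \area(K)+\tfrac12\per(K)+1 .
\end{equation}
Their proof deletes an empty strip along a separating line, checks that the deleted area and perimeter pay for the new boundary, and applies induction. The balls of diameter one centered at the points of $\Z^d$ are totally separable, so it is natural to try the same argument in $\Eu^d$. The obstacle is that the deleted trapezoid becomes a prismatoid, whose volume may be smaller than its height times the mean volume of its bases. We show that the lateral surface makes up for this deficit. Before stating the problem solved in this way, we fix our notation.

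A \emph{convex body} is a compact convex set in $\Eu^d$ with interior points. Let $B^d$ be the unit ball and $\kappa_d$ its volume, with $\kappa_0=1$. For a non-empty compact convex set $K$, let $G(K)$ be the number of points of $K\cap\Z^d$. The \emph{intrinsic volumes} $V_i(K)$ are defined by Steiner's formula
\[
V_d(K+rB^d)=\sum_{j=0}^d\kappa_jr^jV_{d-j}(K).
\]
Thus $V_d$ is the volume, $V_{d-1}$ is half the surface area, and $V_0=1$. We write $K|U$ for the orthogonal projection of $K$ onto a subspace $U$. For $I\subseteq[d]=\{1,\dots,d\}$, let $P_I(K)$ be the $|I|$-dimensional volume of the projection of $K$ onto the span of the basis vectors $e_i$, $i\in I$, and let $P_\emptyset(K)=1$. A \emph{box} is a product of $d$ compact intervals, and a \emph{lattice box} is a box with vertices in $\Z^d$.

Davenport \cite{Dav} proved that
\begin{equation}\label{eq:Dav}
G(K)\le\sum_{I\subseteq[d]}P_I(K),
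\end{equation}
and Wills \cite{Wills} conjectured the stronger inequality
\begin{equation}\label{eq:Wills}
G(K)\le\sum_{i=0}^dV_i(K).
\end{equation}
The latter was proved for $d=2$ by Nosarzewska \cite{Nos}, for $d=3$ by Overhagen \cite{Ove}, and for bodies of revolution with $d\le20$ by Hadwiger and Wills \cite{HaWi}. However, Hadwiger \cite{Had79} disproved it for $d\ge441$, and Betke and Henk \cite{BeHe} did so for $d\ge207$.

Ehrhart's conjecture (\cite{Ehr}; see also the survey \cite{GW}) retains the two leading terms of (\ref{eq:Wills}). It states that if $Q$ is the smallest box containing $K$, then
\begin{equation}\label{eq:Ehr}
G(K)\le V_d(K)+V_{d-1}(K)+\sum_{i=0}^{d-2}V_i(Q).
\end{equation}
(This is not the conjecture of the same author on the volume of bodies with one interior lattice point.) In the published work known to us, (\ref{eq:Ehr}) is established for all bodies only when $d\le3$, where it follows from (\ref{eq:Wills}).

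The difficulty lies in the surface term. The lower bound $G(K)>V_d(K)-V_{d-1}(K)$ for convex bodies is classical \cite{BHW}. In contrast, the upper bounds by projections \cite{Dav} and by parallel bodies \cite{Bok} have surface terms larger than $V_{d-1}(K)$ in general. The closest result in arbitrary dimension that we know of is due to Betke and B\"or\"oczky \cite{BeBo}. They obtain the correct surface term asymptotically, as the inradius tends to infinity. For a bound by the surface area alone, see \cite{HeWi}. We note that slicing along lattice hyperplanes is an old device in this subject (\cite{Dav}, \cite{HaWi}, \cite{Ove}). What we add is the estimate of the prismatoid between two slices in every dimension.

In Section~\ref{sec:Oler} we prove an Oler-type inequality for layered point sets, and in Section~\ref{sec:Ehr} we deduce (\ref{eq:Ehr}) together with its equality case. Section~\ref{sec:intr} shows that the three leading terms of (\ref{eq:Wills}) can be kept in every dimension, at the price of multiplying $V_{d-j}$, $j\ge3$, by a constant depending only on $j$. Section~\ref{sec:lat} treats arbitrary lattices.

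\section{An Oler-type inequality for layered point sets}\label{sec:Oler}

We begin with the sets to be counted and the pieces into which their convex hulls are cut. Throughout, $n=d-1$ and $\Eu^d=\Eu^n\times\R$.

\begin{Definition}
Let $\tau_1,\dots,\tau_d>0$. A finite set $X\subset\Eu^d$ is \emph{$(\tau_1,\dots,\tau_d)$-layered} if any two distinct points $x,y\in X$ satisfy $|x_k-y_k|\ge\tau_k$, where $k$ is the largest index with $x_k\ne y_k$. If all $\tau_k$ equal $1$, then $X$ is simply called \emph{layered}.
\end{Definition}

\begin{Definition}
Let $S_0,S_1\subset\Eu^n$ be non-empty convex polytopes and let $H>0$. The \emph{prismatoid} with bases $S_0,S_1$ and height $H$ is $M=\conv\big((S_0\times\{0\})\cup(S_1\times\{H\})\big)$. Its section at height $tH$ is $S_t=(1-t)S_0+tS_1$, and we write $v_k(t)=V_k(S_t)$, which is a polynomial on $[0,1]$. For a linear combination $\Phi$ of intrinsic volumes we put
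\[
\Phi^\circ(M)=\Phi(M)-\tfrac12\big(\Phi(S_0)+\Phi(S_1)\big).
\]
\end{Definition}

Our higher-dimensional version of (\ref{eq:plane}) is the following.

\begin{Theorem}\label{thm:Oler}
Let $X$ be a layered set of $N$ points contained in a non-empty compact convex set $K\subset\Eu^d$, $d\ge1$. Then
\begin{equation}\label{eq:main}
N\le V_d(K)+V_{d-1}(K)+\sum_{I\subseteq[d],\ |I|\le d-2}P_I(K).
\end{equation}
\end{Theorem}

\begin{Remark}
Every finite subset of $\Z^d$ is layered. The balls of diameter one centered at the points of a layered set can be separated by successive hyperplane cuts.
\end{Remark}

\begin{Remark}\label{rem:Cauchy}
Let a $d$-polytope $K$ have facets with outer unit normals $u$ and volumes $\alpha_u$. Cauchy's formula states that $V_{d-1}(K|\theta^\perp)=\frac12\sum_u\alpha_u|u\cdot\theta|$ for every unit vector $\theta$. Summing over $\theta=e_1,\dots,e_d$ gives
\begin{equation}\label{eq:l1}
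V_{d-1}(K)\le\sum_{|I|=d-1}P_I(K),
\end{equation}
and this extends to all compact convex sets by continuity. Hence (\ref{eq:main}) sharpens (\ref{eq:Dav}). For balls, the two sides of (\ref{eq:l1}) differ by a factor of order $\sqrt d$.
\end{Remark}

\begin{Remark}\label{rem:tools}
We use the following standard facts, all of which can be found in \cite{Sch}.
\begin{itemize}
\item The intrinsic volumes are continuous, monotone valuations that do not depend on the ambient space, and $V_k(S\times[0,H])=V_k(S)+HV_{k-1}(S)$.
\item (Kubota) For $i\le k$, the mean of $V_i(K|U)$ over all $k$-dimensional subspaces $U$ equals $V_i(K)$ times a positive constant independent of $K$.
\item (Brunn--Minkowski) For $k\ge1$, the function $V_k^{1/k}$ is concave under Minkowski combinations. Hence $V_k$ of the parallel sections of a compact convex set is a quasi-concave function of the height. The latter is trivially true for $k=0$.
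\item (Alexandrov--Fenchel) For compact convex sets $A,C,S\subset\Eu^n$, $n\ge2$, the mixed volume $q(A,C)=V(A,C,S,\dots,S)$ satisfies $q(A,C)^2\ge q(A,A)\,q(C,C)$.
\end{itemize}
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:Oler}]
We first estimate a single prismatoid. For $j\ge1$ let
\[
g_j(\delta)=\frac j2\int_{-\pi/2}^{\pi/2}|\sin\varphi-\delta\cos\varphi|\cos^{j-1}\varphi\,d\varphi,
\qquad
b_j=\frac j2\int_{-\pi/2}^{\pi/2}\cos^j\varphi\,d\varphi=\frac{j\kappa_j}{2\kappa_{j-1}} .
\]
The substitution $y=\tan\varphi$ gives $g_j(\delta)=\frac j2\int_\R|y-\delta|(1+y^2)^{-(j+2)/2}dy$. So $g_j$ is even and strictly convex, with
\begin{equation}\label{eq:g}
g_j(0)=1,\qquad g_j''(\delta)=j(1+\delta^2)^{-(j+2)/2},\qquad \lim_{\delta\to\infty}g_j'(\delta)=b_j .
\end{equation}
In particular $b_1=1$, $b_2=\pi/2$, $b_3=2$, and
\begin{equation}\label{eq:g123}
g_1(\delta)=\sqrt{1+\delta^2},\qquad g_2(\delta)=1+\delta\arctan\delta,\qquad g_3(\delta)=\frac{1+2\delta^2}{\sqrt{1+\delta^2}} .
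\end{equation}
The present proof needs only the case $j=1$ of the next lemma. The other cases are used in Section~\ref{sec:intr}.

\begin{Lemma}\label{lem:prism}
Let $M\subset\Eu^d$ be a prismatoid of height $H$ with interior points. Let $1\le k\le n$ and $j=d-k$. Then
\[
V_k^\circ(M)\ge H\int_0^1v_{k-1}(t)\,g_j\!\left(\frac{v_k'(t)}{2b_jHv_{k-1}(t)}\right)dt .
\]
If equality holds for $k=n$ and $v_n$ is constant, then $S_0=S_1$.
\end{Lemma}

\begin{proof}
Let $U$ be a uniformly distributed $k$-dimensional subspace of $\Eu^d$, and let $\Ex$ denote expectation. Almost surely $U+\R e_d=L\oplus\R e_d$ for a $k$-dimensional subspace $L$ of $\Eu^n$. Let $\theta$ be the unit normal of $U$ in $L\oplus\R e_d$ with $\theta_d>0$.

The law of $U$ is invariant under the orthogonal maps fixing $e_d$. Hence $L$ is uniformly distributed and independent of $\theta_d$. Moreover, given $L$ and $\theta_d$, the direction of the component of $\theta$ in $L$ is uniform. The number $\theta_d$ is the length of the projection of $e_d$ onto $U^\perp$, so $\theta_d^2$ has the Beta distribution with parameters $(j/2,k/2)$. For a uniform unit vector of $L\oplus\R e_d$ the parameters would be $(1/2,k/2)$. Thus, given $L$, the vector $\theta$ has density proportional to $\theta_d^{\,j-1}$ on the upper unit hemisphere of $L\oplus\R e_d$.

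For a unit vector $u\in L$ write $(u\cdot\theta,\theta_d)=R(\sin\varphi,\cos\varphi)$. Given $L$, the angle $\varphi$ is independent of $R$ and has density proportional to $\cos^{j-1}\varphi$ on $(-\pi/2,\pi/2)$. Therefore
\begin{equation}\label{eq:cond}
\Ex\big(|u\cdot\theta-\delta\theta_d|\ \big|\ L\big)=\frac{g_j(\delta)}{b_j}\,\Ex\theta_d\qquad(\delta\in\R).
\end{equation}

The projection of $M$ onto $L\oplus\R e_d$ is a prismatoid $M_L$ with sections $S_t|L$, and $M|U=M_L|U$. For $0<t<1$ the $k$-polytopes $S_t|L$ have the same outer unit facet normals $u$. Let $\alpha_u(t)$ be the $(k-1)$-volumes of their facets, and let $\delta_u=(h_{S_1}(u)-h_{S_0}(u))/H$, where $h$ denotes the support function. Then
\begin{equation}\label{eq:moments}
\sum_u\alpha_u(t)=2V_{k-1}(S_t|L),\qquad H\sum_u\alpha_u(t)\delta_u=\frac{d}{dt}V_k(S_t|L).
\end{equation}
The lateral facet of $M_L$ belonging to $u$ has unit normal $(u-\delta_ue_d)/\sqrt{1+\delta_u^2}$ and volume $H\sqrt{1+\delta_u^2}\int_0^1\alpha_u(t)\,dt$. By Cauchy's formula,
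\[
V_k(M|U)=\frac{\theta_d}{2}\big(V_k(S_0|L)+V_k(S_1|L)\big)+\frac H2\int_0^1\sum_u\alpha_u(t)\,|u\cdot\theta-\delta_u\theta_d|\,dt .
\]
Taking expectations and using (\ref{eq:cond}) and Kubota's formula, we find a constant $C=C(d,k)>0$ such that
\begin{equation}\label{eq:exact}
V_k(M)=C\,\Ex\left(\frac{V_k(S_0|L)+V_k(S_1|L)}{2}+\frac{H}{2b_j}\int_0^1\sum_u\alpha_u(t)g_j(\delta_u)\,dt\right).
\end{equation}
By Kubota's formula in $\Eu^n$, there are constants $C_1,C_2$ such that
\[
C\,\Ex V_k(S|L)=C_1V_k(S),\qquad \frac{C}{b_j}\,\Ex V_{k-1}(S|L)=C_2V_{k-1}(S)
\]
for all $S$. When $S_0=S_1=S$, formula (\ref{eq:exact}) reads $V_k(S\times[0,H])=C_1V_k(S)+C_2HV_{k-1}(S)$. Hence $C_1=C_2=1$.

Consequently $V_k^\circ(M)=H\int_0^1\int_\R g_j\,d\nu_t\,dt$, where the measure $\nu_t$ is defined by
\[
\int_\R f\,d\nu_t=\frac{C}{2b_j}\,\Ex\sum_u\alpha_u(t)f(\delta_u).
\]
By (\ref{eq:moments}), $\nu_t$ has total mass $v_{k-1}(t)$ and first moment $v_k'(t)/(2b_jH)$. Here expectation and differentiation commute because $V_k(S_t|L)$ is a polynomial in $t$ of degree at most $k$ with bounded coefficients. Jensen's inequality now gives the stated bound.

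If $k=n$, then $L=\Eu^n$, and equality forces all $\delta_u$ to coincide. If in addition $v_n'=0$, then they all vanish. In that case $S_t$ does not depend on $t$.
\end{proof}

The next lemma takes the place of the trapezoid estimate of \cite{BL}.

\begin{Lemma}\label{lem:slab}
Let $d\ge2$, let $M\subset\Eu^d$ be a prismatoid of height $H\ge1$, and let $\Phi=V_d+V_{d-1}$. Then
\[
\Phi^\circ(M)\ge\frac{V_n(S_0)+V_n(S_1)}2+\min\{V_{n-1}(S_0),V_{n-1}(S_1)\}.
\]
If $M$ has interior points and equality holds, then $S_0=S_1$.
\end{Lemma}

\begin{proof}
By continuity we may assume that $M$ has interior points. Write $v=v_n$, $a=v_{n-1}$ and $\mu=\min\{a(0),a(1)\}$. On $(0,1)$ we have $a>0$, and $a\ge\mu$ by the Brunn--Minkowski theorem. We claim that
\begin{equation}\label{eq:mono}
v'/a^2\ \text{ is non-increasing on }(0,1).
\end{equation}
For $n=1$ this is clear, since $v$ is linear and $a=1$.

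Let $n\ge2$, fix $t\in(0,1)$, and extend $q(A,C)=V(A,C,S_t,\dots,S_t)$ bilinearly to differences of support functions. The constant function $1$ on the unit sphere is the support function of $B^n$, and $q(1,1)>0$. Every difference $f$ of two support functions satisfies
\begin{equation}\label{eq:AF}
q(f,1)^2\ge q(f,f)\,q(1,1).
\end{equation}
Indeed, the difference of the two sides does not change when a constant is added to $f$. If $f$ is smooth, then adding a large constant turns it into a support function, and the Alexandrov--Fenchel inequality applies. The general case follows by approximation.

With $h=h_{S_t}$ and $\Delta=h_{S_1}-h_{S_0}$ we have
\[
v'=n\,q(\Delta,h),\quad v''=n(n-1)\,q(\Delta,\Delta),\quad 2a=n\,q(h,1),\quad 2a'=n(n-1)\,q(\Delta,1).
\]
For $c=a'/((n-1)a)$, the function $f=\Delta-ch$ satisfies $q(f,1)=0$. So $q(f,f)\le0$ by (\ref{eq:AF}), and hence
\[
q(\Delta,\Delta)\le2c\,q(\Delta,h)-c^2q(h,h)\le2c\,q(\Delta,h).
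\]
This says that $v''\le2a'v'/a$, which proves (\ref{eq:mono}).

Put $p=|v'|/2$ and $s=1-\mu^2/a^2\in[0,1]$, so that $v'=\mu^2v'/a^2+sv'$. The first summand is bounded and non-increasing, so its integral against $t-\frac12$ is at most zero. Integrating by parts, we obtain
\begin{equation}\label{eq:trap}
\frac{v(0)+v(1)}2-\int_0^1v\,dt=\int_0^1\left(t-\tfrac12\right)v'\,dt\le\int_0^1ps\,dt .
\end{equation}
Since $(\mu/a,\sqrt s)$ is a unit vector, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\sqrt{a^2+p^2}\ge\mu+p\sqrt s\ge\mu+ps .
\end{equation}
We have $V_d^\circ(M)=H\int_0^1v\,dt$. Applying Lemma~\ref{lem:prism} with $k=n$, then $H\ge1$ and (\ref{eq:CS}), and finally (\ref{eq:trap}), we get
\[
\Phi^\circ(M)\ge\int_0^1\left(Hv+\sqrt{H^2a^2+p^2}\right)dt\ge\int_0^1(v+\mu+ps)\,dt\ge\frac{v(0)+v(1)}2+\mu .
\]

Suppose that equality holds. Then it holds in Lemma~\ref{lem:prism}, and in both steps of (\ref{eq:CS}) for every $t\in(0,1)$. The first step gives $a\sqrt s=p\mu/a$. If $s>0$, then $p>0$ and $\mu>0$. But then $s<1$ and the second step is strict. Hence $s=0$, so $\mu=a>0$ and $p=0$. Thus $v$ is constant, and $S_0=S_1$ by Lemma~\ref{lem:prism}.
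\end{proof}

We now prove (\ref{eq:main}) by induction on $d$. For $d=1$ it reads $N\le V_1(K)+1$, which is clear. Let $d\ge2$. By monotonicity we may assume that $X\ne\emptyset$ and $K=\conv X$.

Let $z_0<\dots<z_r$ be the values of the last coordinate on $X$. Put $K(z)=\{x\in\Eu^n:(x,z)\in K\}$ and $K_i=K(z_i)$. The open slab between the heights $z_{i-1}$ and $z_i$ contains no point of $X$. So the part $M_i$ of $K$ between these heights is a translate of the prismatoid with bases $K_{i-1},K_i$ and height $z_i-z_{i-1}$. Cutting off these parts one at a time and using the valuation property, we obtain
\begin{equation}\label{eq:cut}
\Phi(K)=\sum_{i=1}^r\Phi^\circ(M_i)+\frac{\Phi(K_0)+\Phi(K_r)}2
\end{equation}
for every linear combination $\Phi$ of intrinsic volumes. We also note that if a sequence $a_0,\dots,a_r$ is first non-decreasing and then non-increasing, then
\begin{equation}\label{eq:unimodal}
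\sum_{i=0}^ra_i=\sum_{i=1}^r\min\{a_{i-1},a_i\}+\max_ia_i .
\end{equation}

Take $\Phi=V_d+V_{d-1}$ in (\ref{eq:cut}), so that $\Phi(K_i)=V_n(K_i)$. Apply Lemma~\ref{lem:slab} to each $M_i$, and (\ref{eq:unimodal}) to $a_i=V_{n-1}(K_i)$. This gives the first inequality in
\begin{equation}\label{eq:top}
\sum_{i=0}^r\big(V_n(K_i)+V_{n-1}(K_i)\big)\le\Phi(K)+\max_iV_{n-1}(K_i)\le\Phi(K)+\sum_{I\subseteq[n],\ |I|=n-1}P_I(K).
\end{equation}
The second one follows from (\ref{eq:l1}) in $\Eu^n$ and from $P_I(K_i)\le P_I(K)$.

Next, let $I\subseteq[n]$. The function $z\mapsto P_I(K(z))$ is quasi-concave on $[z_0,z_r]$, it is at most $P_I(K)$, and its integral is $P_{I\cup\{d\}}(K)$. Since $z_i-z_{i-1}\ge1$, identity (\ref{eq:unimodal}) yields
\begin{equation}\label{eq:low}
\sum_{i=0}^rP_I(K_i)\le P_{I\cup\{d\}}(K)+P_I(K).
\end{equation}

The points of $X$ at height $z_i$ form a layered subset of $K_i$. By the induction hypothesis,
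\[
N\le\sum_{i=0}^r\Big(V_n(K_i)+V_{n-1}(K_i)+\sum_{I\subseteq[n],\ |I|\le n-2}P_I(K_i)\Big).
\]
When (\ref{eq:top}) and (\ref{eq:low}) are inserted here, every subset of $[d]$ with at most $d-2$ elements occurs exactly once. This proves (\ref{eq:main}).
\end{proof}

\section{On Ehrhart's conjecture}\label{sec:Ehr}

Theorem~\ref{thm:Oler} settles the conjecture stated in the Introduction.

\begin{Theorem}\label{thm:Ehr}
Let $K\subset\Eu^d$, $d\ge2$, be a non-empty compact convex set, and let $Q$ be the smallest box containing it. Then
\[
G(K)\le V_d(K)+V_{d-1}(K)+\sum_{i=0}^{d-2}V_i(Q).
\]
If $K$ is a convex body, then equality holds if and only if $K$ is a lattice box.
\end{Theorem}

\begin{proof}
We have $P_I(K)\le P_I(Q)$ and $\sum_{|I|=i}P_I(Q)=V_i(Q)$. So the inequality follows from Theorem~\ref{thm:Oler} with $X=K\cap\Z^d$. For a lattice box with edge lengths $l_1,\dots,l_d$, both sides equal $\prod_i(1+l_i)$.

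Conversely, suppose that equality holds for a convex body $K$. Then it holds in (\ref{eq:main}). A proper compact convex subset of $K$ has smaller volume, so $K=\conv X$. The prismatoids $M_i$ in the proof of Theorem~\ref{thm:Oler} therefore have interior points, and each of them gives equality in Lemma~\ref{lem:slab}. Hence $K_0=\dots=K_r$, that is, $K=K_0\times[z_0,z_r]$. Any coordinate may play the role of the last one, so $K$ is a box. Its vertices belong to $X\subset\Z^d$.
\end{proof}

\section{On bounds by intrinsic volumes alone}\label{sec:intr}

Unlike (\ref{eq:Wills}), the bounds obtained so far change when $K$ is rotated. In this section we remove that dependence and gain one more sharp term.

\begin{Definition}
Let $\sigma=\sqrt{\frac1\pi-\frac14}$ and $\rho=\frac12-\sigma$. For $j\ge0$ put
\[
m_j=\int_0^\infty(\rho+\sigma y)^je^{-y}\,dy,\qquad c_j=\kappa_jm_j,
\]
and let $\Psi_d=\sum_{j=0}^dc_jV_{d-j}$.
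\end{Definition}

Since $2<\pi<\frac{16}5$, we have $\frac14<\sigma<\frac12$ and $\rho>0$. Integration by parts gives
\begin{equation}\label{eq:rec}
m_0=1,\qquad m_j=\rho^j+j\sigma m_{j-1}\quad(j\ge1).
\end{equation}
Thus $m_1=\frac12$ and $m_2=\frac1\pi$, so that
\[
c_0=c_1=c_2=1,\qquad c_3=1.10\ldots,\qquad c_4=1.37\ldots .
\]

\begin{Theorem}\label{thm:intr}
Let $0<\tau_1,\dots,\tau_d\le1$, and let $X$ be a $(\tau_1,\dots,\tau_d)$-layered set of $N$ points contained in a non-empty compact convex set $K\subset\Eu^d$. Then $\tau_1\cdots\tau_d\,N\le\Psi_d(K)$. In particular, for every $d\ge2$,
\begin{equation}\label{eq:three}
G(K)\le V_d(K)+V_{d-1}(K)+V_{d-2}(K)+\sum_{j=3}^dc_jV_{d-j}(K).
\end{equation}
\end{Theorem}

\begin{Remark}\label{rem:sharp}
The three leading coefficients in (\ref{eq:three}) are optimal. Indeed, suppose that $G\le\sum_j\gamma_jV_{d-j}$ for all convex bodies in $\Eu^d$. Lattice cubes give equality in (\ref{eq:Wills}), and letting their edge length tend to infinity shows that the first $\gamma_j$ different from $1$ must exceed $1$. On the other hand, by \cite{BeHe} the coefficients cannot all equal $1$ when $d\ge207$.
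\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:intr}]
Let $\phi(x)=x\coth x$, with $\phi(0)=1$. This function is even and increasing on $[0,\infty)$. It is convex because $\phi''(x)=2(\phi(x)-1)/\sinh^2x$. We need two lemmas about it.

\begin{Lemma}\label{lem:coth}
For $j=1,2,3$ and all $\delta\in\R$ we have $g_j(\delta)\ge\phi(b_j\delta)$. For $j\ge3$ we have $b_j\ge2$ and $g_j(\delta)\ge\phi(2\delta)$.
\end{Lemma}

\begin{proof}
From $\sinh^2x\ge x^2(1+x^2/3)$ and (\ref{eq:g123}) we get
\[
\phi(x)^2=x^2+\frac{x^2}{\sinh^2x}\le x^2+\frac1{1+x^2/4}=g_3(x/2)^2\le g_1(x)^2 .
\]
This settles $j=1$ and $j=3$.

For $j=2$ it suffices to show that $D(x)=g_2(2x/\pi)-g_3(x/2)$ is non-negative for $x\ge0$. By (\ref{eq:g123}), $D(0)=D'(0)=0$ and $D(x)\to0$ as $x\to\infty$. By (\ref{eq:g}),
\[
D''(x)=\frac8{\pi^2}\Big(1+\frac{4x^2}{\pi^2}\Big)^{-2}-\frac34\Big(1+\frac{x^2}4\Big)^{-5/2}.
\]
The ratio of the first term to the second is a constant multiple of $(x^2+4)^{5/2}(x^2+\pi^2/4)^{-2}$. This ratio first decreases and then increases to infinity. So there are $0\le x_1\le x_2<\infty$ such that $D$ is convex on $[0,x_1]$ and on $[x_2,\infty)$, and concave on $[x_1,x_2]$. The behavior at $0$ and at $\infty$ gives $D\ge0$ on the two outer intervals. Concavity then gives $D\ge0$ on the middle one.

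Finally, $b_{j+2}=\frac{j+1}jb_j$, $b_3=2$ and $b_4=3\pi/4$, so $b_j\ge2$ for $j\ge3$. For $j>3$ the ratio $g_j''/g_3''$ decreases from $j/3$ to $0$ on $[0,\infty)$. Hence $g_j'-g_3'$ first increases from $0$ and then decreases to $b_j-2\ge0$. It follows that $g_j\ge g_3$.
\end{proof}

\begin{Lemma}\label{lem:logconcave}
Let $w$ be a positive, smooth, log-concave function on $[0,1]$, and let $H>0$. Then
\[
H\int_0^1w\,\phi\Big(\frac{w'}{2Hw}\Big)dt\ge\min\{H,1\}\,\frac{w(0)+w(1)}2 .
\]
\end{Lemma}

\begin{proof}
We have $\phi(x/H)\ge\phi(x)$ for $H\le1$, and $H\phi(x/H)\ge\phi(x)$ for $H\ge1$. So we may assume that $H=1$. The function $\ell=w'/w$ is non-increasing, and
\[
\phi(\ell/2)=\frac\ell2+\frac{\ell}{e^\ell-1},
\]
where the last fraction is read as $1$ at $\ell=0$. For $0\le s\le1$ and $l\in\R$ let
\[
\eta(s,l)=\int_0^se^{ly}dy\Big/\int_0^1e^{ly}dy .
\]
Then $l\eta-\partial_s\eta=-l/(e^l-1)$. For $s>0$, the derivative $\partial_l\log\eta$ is the mean of $y$ on $[0,s]$ minus its mean on $[0,1]$, both taken with the weight $e^{ly}$. Hence $\partial_l\eta\le0$.

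The function $A(t)=w(t)\,\eta(1-t,\ell(t))$ satisfies $A(0)=w(0)$, $A(1)=0$ and
\[
A'=-\frac{w\ell}{e^\ell-1}+w\,\ell'\,\partial_l\eta\ge-\frac{w\ell}{e^\ell-1}.
\]
Therefore $\int_0^1w\ell/(e^\ell-1)\,dt\ge w(0)$. Adding $\int_0^1w\ell/2\,dt=(w(1)-w(0))/2$ finishes the proof.
\end{proof}

We return to the theorem. For $j\ge1$ let
\[
\beta_j=\frac{c_{j-1}}{c_j}\,b_j=\frac{jm_{j-1}}{2m_j}.
\]
Then $\beta_1=b_1$ and $\beta_2=b_2$, while (\ref{eq:rec}) gives $\beta_j\le1/(2\sigma)<2$ for all $j$. By Lemma~\ref{lem:coth},
\begin{equation}\label{eq:beta}
g_j(\delta)\ge\phi(\beta_j\delta)\qquad\text{and}\qquad c_j\ge c_{j-1}\qquad(j\ge1).
\end{equation}
We claim that for $d\ge2$ every prismatoid $M\subset\Eu^d$ of height $H$ satisfies
\begin{equation}\label{eq:slab2}
\Psi_d^\circ(M)\ge\min\{H,1\}\,\frac{\Psi_n(S_0)+\Psi_n(S_1)}2 .
\end{equation}

By continuity we may assume that $M$ has interior points. Consider the polynomial
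\[
w(t)=\Psi_n(S_t)=\sum_{j=0}^nc_jv_{n-j}(t),
\]
which is positive on $[0,1]$. By Steiner's formula and Fubini's theorem,
\[
w(t)=\int_0^\infty V_n\big(S_t+(\rho+\sigma y)B^n\big)e^{-y}\,dy=\int_{\Eu^n}\min\big\{1,e^{-(\dist(x,S_t)-\rho)/\sigma}\big\}\,dx .
\]
The function $\dist(x,S_t)$ is jointly convex in $(x,t)$, so the last integrand is jointly log-concave. Marginals of log-concave functions are log-concave by Pr\'ekopa's theorem \cite{Pre}. Thus $w$ is log-concave.

On $(0,1)$ define
\[
\xi_0=0,\qquad \xi_j=\beta_j\,\frac{v_{n-j+1}'}{2b_jHv_{n-j}}\quad(1\le j\le n).
\]
Since $v_0'=0$, we have
\[
\sum_{j=0}^nc_jv_{n-j}\,\xi_j=\frac1{2H}\sum_{j=1}^nc_{j-1}v_{n-j+1}'=\frac{w'}{2H}.
\]
Moreover, $V_0^\circ(M)=0$ and $V_d^\circ(M)=H\int_0^1v_n\,dt$. Hence Lemma~\ref{lem:prism}, (\ref{eq:beta}) and the convexity of $\phi$ give
\[
\Psi_d^\circ(M)\ge H\int_0^1\sum_{j=0}^nc_jv_{n-j}\,\phi(\xi_j)\,dt\ge H\int_0^1w\,\phi\Big(\frac{w'}{2Hw}\Big)dt .
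\]
Now (\ref{eq:slab2}) follows from Lemma~\ref{lem:logconcave}.

We conclude by induction on $d$. For $d=1$ we have $\tau_1N\le V_1(K)+\tau_1\le\Psi_1(K)$. For $d\ge2$ we may assume that $X\ne\emptyset$ and $K=\conv X$, and we cut $K$ as in the proof of Theorem~\ref{thm:Oler}. Each $M_i$ has height at least $\tau_d$. Since $(c_j)$ is non-decreasing, we also have $\Psi_d(K_i)\ge\Psi_n(K_i)$. Thus (\ref{eq:cut}), (\ref{eq:slab2}) and the induction hypothesis yield
\[
\Psi_d(K)\ge\tau_d\sum_{i=0}^r\Psi_n(K_i)\ge\tau_1\cdots\tau_d\,N . \qedhere
\]
\end{proof}

\section{On arbitrary lattices}\label{sec:lat}

Hadwiger \cite{Had75} observed that the right-hand side of (\ref{eq:Wills}) equals $\int_{\Eu^d}e^{-\pi\dist(x,K)^2}dx$. Our last theorem shows that Wills' conjecture becomes true in every dimension if the kernel $e^{-\pi r^2}$ is replaced by $e^{-2r}$. This holds for every lattice.

\begin{Theorem}\label{thm:lat}
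Let $\Lambda\subset\Eu^d$ be a lattice containing $d$ linearly independent vectors of length at most $\lambda$. Then every non-empty compact convex set $K\subset\Eu^d$ satisfies
\[
\det\Lambda\cdot|K\cap\Lambda|\le\sum_{j=0}^dc_j\lambda^jV_{d-j}(K)\le\int_{\Eu^d}e^{-2\dist(x,K)/\lambda}\,dx .
\]
For $\Lambda=\Z^d$ and $\lambda=1$, the bound by the integral fails if the constant $2$ is increased.
\end{Theorem}

\begin{proof}
By scaling we may assume that $\lambda=1$. Choose orthonormal coordinates in which the first $k$ of the given vectors span $\Eu^k\times\{0\}$, for every $k$. The $k$th coordinates of the points of $\Lambda\cap(\Eu^k\times\{0\})$ form a group $\tau_k\Z$, where $0<\tau_k\le1$ and $\tau_1\cdots\tau_d=\det\Lambda$. So $K\cap\Lambda$ is $(\tau_1,\dots,\tau_d)$-layered, and the first inequality follows from Theorem~\ref{thm:intr}.

Since $m_{j-1}\ge\rho^{j-1}$, recursion (\ref{eq:rec}) gives $m_j\le(\rho+j\sigma)m_{j-1}\le\frac j2m_{j-1}$. Hence $c_j\le\kappa_j\,j!/2^j$. On the other hand, for $\gamma>0$ Steiner's formula gives
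\[
\int_{\Eu^d}e^{-\gamma\dist(x,K)}dx=\int_0^\infty V_d(K+rB^d)\,\gamma e^{-\gamma r}dr=\sum_{j=0}^d\frac{\kappa_j\,j!}{\gamma^j}V_{d-j}(K).
\]
Taking $\gamma=2$ proves the second inequality. For $\gamma>2$ the coefficients of $V_d$ and $V_{d-1}$ are $1$ and $2/\gamma<1$, which Remark~\ref{rem:sharp} rules out.
\end{proof}

\section{Appendix}

The results above leave two natural questions open. The first interpolates between the conjectures of Ehrhart and Wills.

\begin{Problem}
Find the largest $k$ such that, in every dimension $d\ge k$, every convex body $K$ contained in a box $Q$ satisfies
\[
G(K)\le\sum_{i=d-k+1}^dV_i(K)+\sum_{i=0}^{d-k}V_i(Q).
\]
\end{Problem}

By Theorem~\ref{thm:Ehr} and \cite{BeHe}, this number lies between $2$ and $206$. The second question asks for the best scale in Theorem~\ref{thm:lat}.

\begin{Problem}
Prove or disprove that the bound by the integral in Theorem~\ref{thm:lat} remains true when $\lambda$ is the largest distance between neighboring parallel lattice hyperplanes of $\Lambda$.
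\end{Problem}

\begin{thebibliography}{99}

\bibitem{BeBo} U. Betke and K. B\"or\"oczky, Jr., Asymptotic formulae for the lattice point enumerator, \emph{Canad. J. Math.} 51 (1999), 225--249.

\bibitem{BeHe} U. Betke and M. Henk, Intrinsic volumes and lattice points of crosspolytopes, \emph{Monatsh. Math.} 115 (1993), 27--33.

\bibitem{BL} K. Bezdek and Z. L\'angi, Bounds for totally separable translative packings in the plane, arXiv:1710.06886.

\bibitem{Bok} J. Bokowski, Gitterpunktanzahl und Parallelk\"orpervolumen von Eik\"orpern, \emph{Monatsh. Math.} 79 (1975), 93--101.

\bibitem{BHW} J. Bokowski, H. Hadwiger and J. M. Wills, Eine Ungleichung zwischen Volumen, Oberfl\"ache und Gitterpunktanzahl konvexer K\"orper im $n$-dimensionalen euklidischen Raum, \emph{Math. Z.} 127 (1972), 363--364.

\bibitem{Dav} H. Davenport, On a principle of Lipschitz, \emph{J. London Math. Soc.} 26 (1951), 179--183.

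\bibitem{Ehr} E. Ehrhart, \emph{Polyn\^omes arithm\'etiques et m\'ethode des poly\`edres en combinatoire}, Birkh\"auser, Basel, 1977.

\bibitem{GW} P. Gritzmann and J. M. Wills, Lattice points, in: \emph{Handbook of Convex Geometry}, Vol. B, North-Holland, Amsterdam, 1993, 765--797.

\bibitem{Had75} H. Hadwiger, Das Wills'sche Funktional, \emph{Monatsh. Math.} 79 (1975), 213--221.

\bibitem{Had79} H. Hadwiger, Gitterpunktanzahl im Simplex und Wills'sche Vermutung, \emph{Math. Ann.} 239 (1979), 271--288.

\bibitem{HaWi} H. Hadwiger and J. M. Wills, Gitterpunktanzahl konvexer Rotationsk\"orper, \emph{Math. Ann.} 208 (1974), 221--232.

\bibitem{HeWi} M. Henk and J. M. Wills, A Blichfeldt-type inequality for the surface area, arXiv:0705.2088.

\bibitem{Nos} M. Nosarzewska, \'Evaluation de la diff\'erence entre l'aire d'une r\'egion plane convexe et le nombre des points aux coordonn\'ees enti\`eres couverts par elle, \emph{Colloq. Math.} 1 (1948), 305--311.

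\bibitem{Oler} N. Oler, An inequality in the geometry of numbers, \emph{Acta Math.} 105 (1961), 19--48.

\bibitem{Ove} T. Overhagen, Zur Gitterpunktanzahl konvexer K\"orper im 3-dimensionalen euklidischen Raum, \emph{Math. Ann.} 216 (1975), 217--224.

\bibitem{Pre} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{Wills} J. M. Wills, Zur Gitterpunktanzahl konvexer Mengen, \emph{Elem. Math.} 28 (1973), 57--63.

\end{thebibliography}

\end{document}
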